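\documentclass[11pt,a4paper,leqno]{article}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
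\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CommMat}[2]{C_{#2}(\mathbb{M}_{#1})}

\begin{document}
\title{The largest families of local algebras of given socle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest family of ideals of $\KK[\alpha_1,\ldots,\alpha_n]$ containing $\mm^{s+1}$, for all $n\geq 3$ and $s\geq 1$. If $N$ is the number of monomials of degree $s$, every such family has dimension at most $\lfloor N^2/4\rfloor$, whatever its colength and Hilbert function. Only Iarrobino's middle Grassmannians attain this value. The theorem also holds for Quot schemes and on cones over projective varieties. In the opposite direction, we show that every component of the variety of commuting triples of $d\times d$ matrices has dimension greater than $d^2+\sqrt{2d}$.
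\end{abstract}

\tableofcontents

\section*{Introduction}
Every irreducible component of the Hilbert scheme of points $\Hilb_d(\AA^n)$ is assembled from elementary ones, whose members are supported at one point. Ga{\l}\k{a}zka, Keneshlou and \v{S}ivic \cite{GKS} list the elementary components for $d\leq 10$ by treating the possible Hilbert functions one at a time. As $d$ grows, one needs statements that hold for all Hilbert functions at once. The most basic question of this kind is how large a family of local algebras can be.

The classical large families are due to Iarrobino \cite{Iar72}. Let $\mm\subset\KK[\alpha_1,\ldots,\alpha_n]$ be the ideal of the origin and let $N=\binom{n+s-1}{s}$. Every subspace between $\mm^{s+1}$ and $\mm^s$ is an ideal, and the subspaces of middle dimension form a family of dimension $\lfloor N^2/4\rfloor$. This is how $\Hilb_d(\AA^n)$ was first shown to be reducible. Brian\c{c}on and Iarrobino \cite{BI} proved that for fixed $n$ these families have the right order of growth, namely $d^{2-2/n}$.

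For a fixed colength, nonhomogeneous ideals spread over several degrees can do better. Examples are the compressed algebras of \cite{Iar84}, which prove that $\Hilb_{78}(\AA^3)$ is reducible, and the $2$-step ideals studied in \cite{GGGL,Siv}. Our main result says that for a fixed socle degree nothing does better.

\begin{theorem}\label{introA}
Let $n\geq 3$, $s\geq 1$ and $N=\binom{n+s-1}{s}$. Let $Z\subset\Hilb_d(\AA^n)$ be an irreducible closed set of ideals containing $\mm^{s+1}$, where $d$ is arbitrary. Then
\[
\dim Z\leq\left\lfloor N^2/4\right\rfloor .
\]
Equality holds if and only if $Z$ is the Grassmannian of subspaces of $\mm^s/\mm^{s+1}$ of dimension $\lfloor N/2\rfloor$ or $\lceil N/2\rceil$.
\end{theorem}

The proof is in Subsection~\ref{sub:main}. There the polynomial ring is replaced by a free module over a graded domain. We also find the largest family for each single colength $d\geq\dim\KK[\alpha_1,\ldots,\alpha_n]/\mm^s+N/2$. Table~1 gives the first values of the bound.

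\begin{center}
\begin{tabular}{c c c c c c}
 & $s=2$ & $s=3$ & $s=4$ & $s=5$ & $s=6$\\\toprule
$n=3$ & $9$ & $25$ & $56$ & $110$ & $196$\\
$n=4$ & $25$ & $100$ & $306$ & $784$ & $1764$\\
$n=5$ & $56$ & $306$ & $1225$ & $3969$ & $11025$
\end{tabular}\\\vspace{3mm}
{\small Table~1. The dimension of the space of all ideals containing $\mm^{s+1}$}
\end{center}

An ideal of $\KK[\alpha_1,\ldots,\alpha_n]/\mm^{s+1}$ needs at most $N$ generators. This is the Sperner property in the sense of \cite{Wat}, and Theorem~\ref{introA} is its counterpart for parameters in place of generators.

The theorem follows from a finer inequality. Let $\cA$ be the algebra of a general member of $Z$ and let $H$ be its Hilbert function. Let $\sigma$ be the dimension of the annihilator in $\cA$ of $n-1$ general linear forms. We prove that
\begin{equation}\label{introineq}
\dim Z\leq \sigma(N-\sigma)-\bigl(\sigma-H(s)\bigr).
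\end{equation}

Bounding a family by the nonnegative part of a tangent space is a standard technique, see for example \cite{JK}. Here we stay at a general point of the reduced variety $Z$. Its tangent vectors preserve the ranks of multiplication maps, and this gives linear conditions that tangent vectors of the Hilbert scheme need not satisfy. To count these conditions we restrict to general lines one at a time, in the spirit of the Horace method \cite{Hir}. The resulting sum telescopes. A similar balance between the rank and the kernel of a matrix appears in Higman's estimate for the number of conjugacy classes of unitriangular groups \cite{Hig}.

Our second result concerns how small a component can be in three variables.

\begin{theorem}\label{introB}
Every irreducible component of the variety of commuting triples of $d\times d$ matrices has dimension greater than $d^2+\sqrt{2d}$. Every irreducible component of $\Hilb_d(\AA^3)$ has dimension greater than $d+\sqrt{2d}$.
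\end{theorem}

The component of diagonalizable triples has dimension $d^2+2d$, so the leading term of the first bound is sharp. The second bound is only a partial answer to \cite[Problem~IV]{Jel}, which asks whether some component of $\Hilb_d(\AA^3)$ has dimension less than $3d$. We do not settle that problem. Nor do we find the least $d$ for which $\Hilb_d(\AA^3)$ is reducible.

Section~\ref{Pre} sets up the parameter spaces and describes their tangent vectors. Section~\ref{Lines} constructs the filtration by lines and bounds its steps. Section~\ref{Largest} proves \eqref{introineq} and Theorem~\ref{introA}. Section~\ref{Triples}, which is independent of Sections~\ref{Lines} and~\ref{Largest}, proves Theorem~\ref{introB}.

\subsection*{Notation}
\begin{tabular}{c c}
object & symbol\\\toprule
A free module and its truncation & $E$, \ $F=E/E_{>s}$\\
The dimension of the top graded piece of $F$ & $N$\\
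The locus of submodules of $F$ of colength $d$ & $Q_d$\\
The linear forms vanishing at a point $p$ & $L_p$\\
The variety of commuting $n$-tuples of $d\times d$ matrices & $\CommMat{d}{n}$
\end{tabular}

\section{Preliminaries}\label{Pre}
The ground field $\KK$ is algebraically closed of characteristic zero. All closed subsets carry the reduced structure.

\subsection{Submodules of a truncated free module}
Let $R=\bigoplus_{j\geq 0}R_j$ be a graded domain with $R_0=\KK$, generated by $R_1$, where $3\leq\dim R_1<\infty$. Then $X=\Proj R$ is an irreducible variety of positive dimension. For $p\in X$, let $L_p\subset R_1$ be the hyperplane of linear forms vanishing at $p$.

Fix $r,s\geq 1$ and put
\[
E=R^{\oplus r},\qquad F=E/E_{>s},\qquad F^j=E_{\geq j}/E_{>s},\qquad N=\dim E_s .
\]
Every nonzero linear form is injective on $E$, so its kernel on $F$ is $F^s=E_s$. We also have
\begin{equation}\label{growth}
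\dim E_{s-1}<N .
\end{equation}
Otherwise two independent linear forms $x,y$ would both give isomorphisms $E_{s-1}\to E_s$, and some $y-\lambda x$ would have a kernel.

The $R$-submodules $I\subset F$ of colength $d$ form a closed subset $Q_d$ of a Grassmannian. For $R=\KK[\alpha_1,\ldots,\alpha_n]$ and $r=1$, it is the locus in $\Hilb_d(\AA^n)$ of ideals containing $\mm^{s+1}$.

For a submodule $U\subset F$ and $0\leq j\leq s$, let
\[
c_j(U)=\dim\,(U\cap F^j)/(U\cap F^{j+1}).
\]
This is the dimension of the space of initial forms of $U$ in degree $j$. For $I\in Q_d$ we write $M=F/I$ and let $M^j$ be the image of $F^j$. The Hilbert function of $M$ is
\[
H(j)=\dim M^j/M^{j+1}=\dim E_j-c_j(I).
\]

\subsection{Tangent vectors at a general point}\label{sub:tangent}
Let $Z\subset Q_d$ be irreducible and closed, and let $\cM$ be the universal quotient bundle on $Z$. For $(I,q)\in Z\times X$ and $0\leq j\leq s$, consider the linear maps
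\begin{equation}\label{maps}
F^j\longrightarrow M,\quad g\mapsto \bar g,
\qquad\qquad
F^j\longrightarrow\Hom_{\KK}(L_q,M),\quad g\mapsto(x\mapsto x\bar g).
\end{equation}
We call $(I,q)$ \emph{general} if all these maps have the largest rank that they attain on $Z\times X$. The general pairs form a dense open set. On this set the numbers
\[
c_j=c_j(I),\qquad \sigma_j=\dim\{m\in M^j : L_qm=0\}
\]
are constant. We put $\sigma=\sigma_0$, $c_{-1}=0$, $\sigma_{-1}=\sigma$ and $\sigma_{s+1}=0$, and we write
\[
\delta_j=\sigma_j-\sigma_{j+1}\geq 0 .
\]
Since $R_1M^s=0$, we have
\begin{equation}\label{top}
\sigma_s=H(s)=N-c_s .
\end{equation}

A tangent vector to $Z$ at $I$ is a homomorphism $\varphi\in\Hom_R(I,M)$. It corresponds to the submodule
\[
I_\varphi=\{f+\varepsilon f' : f\in I,\ \overline{f'}=\varphi(f)\}\subset F\otimes\KK[\varepsilon]/(\varepsilon^2).
\]

\begin{lemma}\label{tangent}
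Let $(I,q)$ be general, let $\varphi\in T_IZ$ and let $0\leq j\leq s$.
\begin{enumerate}
\item We have $\varphi(I\cap F^j)\subset M^j$.
\item If $g\in F^j$ and $L_qg\subset I$, then there is $m\in M^j$ such that $\varphi(xg)=xm$ for all $x\in L_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $q$ fixed, \eqref{maps} defines maps of vector bundles $F^j\otimes\cO_Z\to\cM$ and $F^j\otimes\cO_Z\to L_q^*\otimes\cM$. They have constant rank near $I$. Since $Z$ is reduced, their kernels are subbundles there. So every element $g$ of either kernel at $I$ extends to an element $g+\varepsilon g'$ of that kernel over $\KK[\varepsilon]/(\varepsilon^2)$, with $g'\in F^j$.

For the first map this means $g+\varepsilon g'\in I_\varphi$, so $\varphi(g)=\overline{g'}\in M^j$. For the second it means $xg+\varepsilon xg'\in I_\varphi$ for all $x\in L_q$, and we take $m=\overline{g'}$.
\end{proof}

\subsection{Commuting matrices}
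We use two known results.

\begin{theorem}[{\cite{MT}}]\label{MT}
The variety $\CommMat{d}{2}$ is irreducible of dimension $d^2+d$.
\end{theorem}

\begin{proposition}[{\cite[\S3.4]{JS}}]\label{ADHM}
The irreducible components of $\Hilb_d(\AA^n)$ correspond bijectively to the components of $\CommMat{d}{n}$ that contain a tuple with a cyclic vector. Corresponding components $Z^H$ and $Z^C$ satisfy $\dim Z^H=\dim Z^C-d^2+d$.
\end{proposition}

\section{Filtration by general lines}\label{Lines}

\subsection{Restriction to a line}
\begin{definition}
Let $p$ be a nonzero point of the affine cone over $X$, and let $\lambda$ be a linear functional on $\KK^r$. The \emph{evaluation} attached to $(p,\lambda)$ is the map
\[
e\colon F\longrightarrow\KK[t]/(t^{s+1}),\qquad g\longmapsto\lambda\bigl(g(tp)\bigr).
\]
\end{definition}

An evaluation preserves degrees, and $e(fg)=f(tp)\,e(g)$ for $f\in R$. Hence its kernel is a submodule containing $L_pF$. Since $R$ is a domain, a general evaluation does not vanish on a given nonzero homogeneous element.

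\begin{lemma}\label{oneline}
Let $U\subset F$ be a nonzero submodule, and let $j$ be the least index with $c_j(U)>0$. A general evaluation $e$ satisfies
\[
e(U\cap F^i)=(t^i)\quad\text{for } j\leq i\leq s,
\qquad
c_i(U\cap\ker e)=\max\{c_i(U)-1,0\}\quad\text{for } 0\leq i\leq s.
\]
\end{lemma}

\begin{proof}
Choose $g\in U$ with a nonzero initial form of degree $j$. Let $e$ be nonzero on this form, and choose $z\in R_1$ with $z(p)=1$. For $j\leq i\leq s$, the set $e(U\cap F^i)$ is an ideal contained in $(t^i)$. It contains $e(z^{i-j}g)$, which has order exactly $i$. This proves the first claim.

Thus intersecting with $\ker e$ lowers $\dim(U\cap F^i)$ by $s+1-i$ for $i\geq j$. Taking differences, it lowers $c_i$ by one for $j\leq i\leq s$. For $i<j$ both sides of the second claim are zero.
\end{proof}

For the rest of this section, fix an irreducible closed $Z\subset Q_d$ and a general pair $(I,q)$. Put
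\[
J=\{g\in F : L_qg\subset I\}.
\]
This is a submodule containing $I$, and $\dim(J\cap F^j)=\dim(I\cap F^j)+\sigma_j$. So $c_j(J)=c_j+\delta_j$. A nonzero element of $L_q$ maps the initial forms of $J$ injectively to initial forms of $I$, and therefore
\begin{equation}\label{room}
c_{j-1}+\delta_{j-1}\leq c_j\qquad(0\leq j\leq s).
\end{equation}
For $j=0$ this is trivial, because $c_{-1}=\delta_{-1}=0$.

We now choose evaluations $e_1,\ldots,e_{c_s}$, with points $p_1,\ldots,p_{c_s}$, one after another. Write
\[
I_a=I\cap\ker e_1\cap\cdots\cap\ker e_a,\qquad J_a=J\cap\ker e_1\cap\cdots\cap\ker e_a .
\]
We take $e_a$ general enough that the following hold:
\begin{itemize}
\item the pair $(I,p_a)$ is general, and $p_a\neq q$ as points of $X$;
\item the conclusion of Lemma~\ref{oneline} holds for $I_{a-1}$ and for $J_{a-1}$.
\end{itemize}
By induction on $a$,
\begin{equation}\label{counts}
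c_j(I_a)=\max\{c_j-a,0\},\qquad c_j(J_a)=\max\{c_j+\delta_j-a,0\}.
\end{equation}
In particular $I_{a-1}\neq 0$ at each step, and $I_{c_s}=0$.

\subsection{The induced filtration of the tangent space}
Let $T=T_IZ$ and $T_a=\{\varphi\in T:\varphi(I_a)=0\}$. Then
\[
0=T_0\subset T_1\subset\cdots\subset T_{c_s}=T .
\]
Each index $a\geq 1$ satisfies $c_{j-1}<a\leq c_j$ for exactly one $j$. For this $j$, Lemma~\ref{oneline} and \eqref{counts} give $I_{a-1}\subset F^j$ and $e_a(I_{a-1})=(t^j)$. So $I_{a-1}/I_a$ is a cyclic module killed by $L_{p_a}$, and any $f\in I_{a-1}$ with $e_a(f)=t^j$ generates it. For every such $f$ we get an injection
\begin{equation}\label{inject}
T_a/T_{a-1}\hookrightarrow M,\qquad\varphi\longmapsto\varphi(f).
\end{equation}
We bound its image in two ways.

\begin{lemma}\label{kernelbound}
If $c_{j-1}<a\leq c_j$, then $\dim T_a/T_{a-1}\leq\sigma_j$.
\end{lemma}

\begin{proof}
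Let $\varphi\in T_a$. By Lemma~\ref{tangent}, $\varphi(f)\in M^j$. Since $L_{p_a}f\subset I_a$, the element $\varphi(f)$ is killed by $L_{p_a}$. The pair $(I,p_a)$ is general, so such elements form a space of dimension $\sigma_j$.
\end{proof}

The next lemma is the key step. It uses the second part of Lemma~\ref{tangent} and the hypothesis $\dim R_1\geq3$.

\begin{lemma}\label{imagebound}
If $1\leq j\leq s$ and $c_{j-1}<a\leq c_{j-1}+\delta_{j-1}$, then
\[
\dim T_a/T_{a-1}\leq N-c_{j-1}-\sigma_{j-1}-1 .
\]
\end{lemma}

\begin{proof}
By \eqref{room} we have $a\leq c_j$, and by \eqref{counts} we have $c_{j-1}(J_{a-1})>0$. Lemma~\ref{oneline} therefore gives
\[
g\in J_{a-1}\cap F^{j-1}\qquad\text{with}\qquad e_a(g)=t^{j-1}.
\]
Since $p_a\neq q$, there is $y\in L_q$ with $y(p_a)=1$. Since $\dim R_1\geq 3$, there is a nonzero $x\in L_q\cap L_{p_a}$. Then $f=yg$ lies in $I_{a-1}$ and satisfies $e_a(f)=t^j$, while $xg\in I_a$.

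Let $K$ be the kernel of multiplication by $x$ on $M^{j-1}$. For $\varphi\in T_a$, Lemma~\ref{tangent} gives $m\in M^{j-1}$ with
\[
xm=\varphi(xg)=0,\qquad ym=\varphi(f).
\]
So the image of \eqref{inject} lies in $yK$. The elements of $M^{j-1}$ killed by $L_q$ belong to $K$ and are killed by $y$. Hence
\[
\dim T_a/T_{a-1}\leq\dim K-\sigma_{j-1}.
\]

It remains to show that $\dim K\leq N-c_{j-1}-1$. The kernel and the cokernel of an endomorphism of a finite-dimensional space have the same dimension. So $G=F^{j-1}/xF^{j-1}$ has dimension $N$, and
\[
\dim K=\dim M^{j-1}/xM^{j-1}=N-\dim W,
\]
where $W$ is the image of $I\cap F^{j-1}$ in $G$. The projection $G\to E_{j-1}$ maps $W$ onto a space of dimension $c_{j-1}$ and kills the class of $f$. That class is nonzero in $G$, because $e_a(f)\neq0$ and $e_a(xF)=0$. Thus $\dim W\geq c_{j-1}+1$.
\end{proof}

\section{The largest families}\label{Largest}

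\subsection{The dimension inequality}
\begin{proposition}\label{inequality}
Let $Z\subset Q_d$ be irreducible and closed, with general Hilbert function $H$, and let $\sigma$ be as in Subsection~\ref{sub:tangent}. Then $\sigma\geq H(s)$ and
\[
\dim Z\leq\sigma(N-\sigma)-\bigl(\sigma-H(s)\bigr).
\]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{top}. Fix $j$ with $0\leq j\leq s$. Among the $c_j-c_{j-1}$ indices $a$ with $c_{j-1}<a\leq c_j$, apply Lemma~\ref{imagebound} to the first $\delta_{j-1}$ and Lemma~\ref{kernelbound} to the rest. This gives
\begin{equation}\label{sum}
\dim Z\leq\dim T\leq\sum_{j=0}^{s}\Bigl[(c_j-c_{j-1}-\delta_{j-1})\,\sigma_j+\delta_{j-1}(N-c_{j-1}-\sigma_{j-1}-1)\Bigr].
\end{equation}
Put $P_j=\sigma_j(N-c_j-\sigma_j)$. Since $\sigma_{j-1}=\sigma_j+\delta_{j-1}$, we have
\[
P_{j-1}-P_j=(c_j-c_{j-1}-\delta_{j-1})\,\sigma_j+\delta_{j-1}(N-c_{j-1}-\sigma_{j-1}).
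\]
So the sum in \eqref{sum} equals $P_{-1}-P_s-(\sigma-\sigma_s)$. Here $P_{-1}=\sigma(N-\sigma)$, and \eqref{top} gives $P_s=0$ and $\sigma_s=H(s)$.
\end{proof}

\begin{example}
The elementary components of degrees $8$, $9$ and $10$ have Hilbert functions $(1,n,3)$ with $n=4,5,6$, see \cite{GKS}. Their members supported at the origin of $\AA^n$ form Grassmannians of dimensions $21$, $36$ and $54$. For a general member $\sigma=H(2)=3$, so Proposition~\ref{inequality} is an equality in all three cases.
\end{example}

\begin{example}
The filtration can be exact for nonhomogeneous families as well. Iarrobino's family in $\Hilb_{78}(\AA^3)$ \cite[Example~4.3]{Iar84} has Hilbert function $(1,3,6,10,15,21,17,5)$. Here $c_6=11$ and $c_7=31$. The five dual forms of degree $7$ have independent first derivatives, so $\sigma_7=5$ and $\sigma_6=5+(17-10)=12$. Lemma~\ref{kernelbound} alone gives the bound
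\[
11\cdot12+20\cdot5=232 .
\]
This is the dimension of the family when its support is fixed.
\end{example}

\subsection{The main theorem}\label{sub:main}
Every subspace of $E_s$ is a submodule of $F$. We write $\Gr(g,E_s)$ for the resulting family of $g$-dimensional submodules. Theorem~\ref{introA} is the case $R=\KK[\alpha_1,\ldots,\alpha_n]$, $r=1$ of the first part of the following result.

\begin{theorem}\label{main}
Let $Z\subset Q_d$ be irreducible and closed, and let $g=\dim F-d$.
\begin{enumerate}
\item We have $\dim Z\leq\lfloor N^2/4\rfloor$. Equality holds if and only if $g\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$ and $Z=\Gr(g,E_s)$.
\item If $g\leq N/2$, then $\dim Z\leq g(N-g)$. Equality holds if and only if $Z=\Gr(g,E_s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Grassmannians have the stated dimensions. We use the notation of Section~\ref{Lines}.

\textbf{Part 1.} The inequality follows from Proposition~\ref{inequality}. Suppose that equality holds. Then
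\[
\sigma=H(s)\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}.
\]
So $\sigma_j=H(s)$ for all $0\leq j\leq s$, and every estimate used in \eqref{sum} is an equality. That is, $\dim T_a/T_{a-1}=H(s)$ for all $a$.

We claim that $c_{s-1}=0$. Assume instead that $a=c_{s-1}>0$. By \eqref{counts}, $I_a$ is a subspace of $E_s$ of dimension $c_s-a$. By Lemma~\ref{tangent}, restriction to $I_a$ gives an injection
\[
T/T_a\hookrightarrow\Hom_{\KK}(I_a,M^s).
\]
Both sides have dimension $(c_s-a)H(s)$, so it is bijective.

By \eqref{counts} there is $f\in I_{a-1}\cap F^{s-1}$ with a nonzero initial form of degree $s-1$. Choose independent $x_1,x_2\in L_{p_a}$. Then $x_1f$ and $x_2f$ are independent elements of $I_a$. Hence the map
\[
T\longrightarrow M^s\oplus M^s,\qquad
\varphi\longmapsto\bigl(\varphi(x_1f),\varphi(x_2f)\bigr)=\bigl(x_1\varphi(f),x_2\varphi(f)\bigr)
\]
is surjective. Its value depends only on the class of $\varphi(f)$ in $M^{s-1}/M^s$. Therefore
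\[
H(s-1)\geq2H(s)\geq N-1 .
\]
On the other hand, \eqref{growth} gives $H(s-1)=\dim E_{s-1}-a\leq N-2$. This contradiction proves the claim.

By \eqref{room}, $c_j=0$ for all $j<s$. So the general member of $Z$ lies in $E_s$, and $Z\subset\Gr(g,E_s)$ with $g=N-H(s)$. Comparing dimensions gives $Z=\Gr(g,E_s)$.

\textbf{Part 2.} Since $c_s\leq g$, we have
\[
\sigma\geq H(s)=N-c_s\geq N-g\geq N/2 .
\]
The function $u(N-u)$ is strictly decreasing for $u\geq N/2$. So Proposition~\ref{inequality} gives $\dim Z\leq g(N-g)$, and equality forces $c_s=g$. In that case the general member of $Z$ lies in $E_s$, and we conclude as in Part~1.
\end{proof}

\begin{remark}
Some hypothesis on $R_1$ is needed. For $R=\KK[\alpha]$ and $r=2$ we have $N=2$, but the free rank one submodules of $F$ form a family of dimension $s+1$.
\end{remark}

\begin{corollary}
Let $n\geq3$ and $s\geq1$. An elementary component of $\Hilb_d(\AA^n)$ whose general member has socle degree at most $s$ has dimension at most
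\[
n+\left\lfloor\frac14\binom{n+s-1}{s}^{2}\right\rfloor .
\]
\end{corollary}

\begin{proof}
The component is swept out by the translates of its members supported at the origin. Apply Theorem~\ref{introA} to these members.
\end{proof}

\begin{corollary}
Let $n\geq3$, $r,s\geq1$ and $N=r\binom{n+s-1}{s}$. Let $Y\subset\CommMat{d}{n}$ be the locus of tuples such that every product of $s+1$ of the matrices vanishes and the common cokernel has dimension at most $r$. Then
\[
\dim Y\leq d^2-rd+\lfloor N^2/4\rfloor .
\]
Equality holds if and only if $d-r\binom{n+s-1}{n}\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$.
\end{corollary}

\begin{proof}
Take $R=\KK[\alpha_1,\ldots,\alpha_n]$. By Nakayama's lemma, for each tuple in $Y$ the generating $r$-tuples of vectors form a nonempty open subset of $(\KK^d)^r$. The space of tuples together with such generators maps onto $Q_d$, and the fibers are free $\GL_d$-orbits. Hence $\dim Y+rd=\dim Q_d+d^2$ if $Y$ is nonempty, and Theorem~\ref{main} applies.
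\end{proof}

\section{Components in three variables}\label{Triples}
To bound a component of $\CommMat{d}{3}$ from below, we keep the first two matrices inside the centralizer of the third. Only one commutator then has to vanish, and part of that condition is redundant.

Let $Z^C$ be an irreducible component of $\CommMat{d}{3}$, and let $(A_1,A_2,A_3)$ be a point of $Z^C$ that lies on no other component. Let $\ell$ be the degree of the minimal polynomial of $A_3$. Let $\nu$ be its number of Jordan blocks, and let $c$ be the dimension of its centralizer.

\begin{proposition}\label{minpoly}
We have $\dim Z^C\geq d^2+2\ell$.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_m$ be the invariant factors of $A_3$, with $f_{i+1}$ dividing $f_i$. Put $f_{m+1}=1$ and $p_i=f_i/f_{i+1}$. Let $B$ be the affine space of all tuples of monic polynomials with the same degrees as $p_1,\ldots,p_m$. Its dimension is $\deg f_1=\ell$.

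For a point $b=(p_1,\ldots,p_m)$ of $B$, put $f_i=p_i\cdots p_m$ and
\[
V_b=\bigoplus_{i=1}^m\KK[t]/(f_i).
\]
Monomial bases identify $V_b$ with $\KK^d$. Let $t_b$ be the matrix of multiplication by $t$. Its centralizer $C_b=\End_{\KK[t]}(V_b)$ has dimension $\sum_{i,j}\deg f_{\max\{i,j\}}=c$ for every $b$. So the $C_b$ form a vector bundle $C$ on $B$.

Write $u\in C_b$ as a matrix $(u_{ij})$, where $u_{ij}\in\KK[t]/(f_i)$ and $f_ju_{ij}=0$. For $i<j$, the entry $u_{ij}$ is a multiple of $f_i/f_j=p_i\cdots p_{j-1}$. In particular $u_{ij}\equiv0\pmod{p_k}$ whenever $i\leq k<j$. So reducing the upper left $k\times k$ block modulo $p_k$ is an algebra homomorphism. Its trace
\[
\tr_k(u)=\sum_{i\leq k}u_{ii}\in\KK[t]/(p_k)
\]
therefore vanishes on commutators.

The map $(\tr_1,\ldots,\tr_m)$ is a morphism from $C$ to a vector bundle of rank $\ell$. It is surjective on every fiber, as one sees by choosing the entries of a diagonal matrix in turn. Its kernel is thus a subbundle of rank $c-\ell$ containing all commutators. It follows that
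\[
Y=\{(b,u,v): u,v\in C_b,\ uv=vu\}
\]
is cut out locally by $c-\ell$ equations in a smooth variety of dimension $\ell+2c$. Every component of $Y$ has dimension at least $c+2\ell$.

Choose a component $Y_0$ that contains a point representing $(A_1,A_2,A_3)$ up to conjugation, and consider
\[
\GL_d\times Y_0\longrightarrow\CommMat{d}{3},\qquad
(h,b,u,v)\longmapsto(huh^{-1},\,hvh^{-1},\,ht_bh^{-1}).
\]
The third matrix determines $b$ through its invariant factors. It then determines $h$ up to a unit of $C_b$, and $h$ determines $u$ and $v$. So the fibers have dimension at most $c$, and the image has dimension at least $d^2+2\ell$. The image is irreducible and contains $(A_1,A_2,A_3)$, so it lies in $Z^C$.
\end{proof}

On the component of diagonalizable triples a general point has $\ell=d$, and Proposition~\ref{minpoly} is an equality.

\begin{proposition}\label{blocks}
We have $\dim Z^C\geq d^2+\nu+1$.
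\end{proposition}

\begin{proof}
Let $C$ be the centralizer of $A_3$ and let $U$ be its Jacobson radical. Then $C/U\cong\prod_i\mathbb{M}_{m_i}$, where the $m_i$ are the multiplicities of the distinct Jordan blocks of $A_3$. Thus $\sum_i m_i=\nu$.

By Theorem~\ref{MT}, the pairs $(u,v)\in C^2$ that commute modulo $U$ form an irreducible variety of dimension
\[
(c-\dim U+\nu)+2\dim U .
\]
On this variety the commutator takes values in $U$, so its vanishing imposes $\dim U$ equations. Hence $(A_1,A_2)$ lies on an irreducible family $Y_0$ of commuting pairs in $C$ with $\dim Y_0\geq c+\nu$.

Consider the map
\[
\GL_d\times Y_0\times\KK\longrightarrow\CommMat{d}{3},\qquad
(h,u,v,\lambda)\longmapsto(huh^{-1},\,hvh^{-1},\,hA_3h^{-1}+\lambda\mathbf{I}).
\]
The trace of the third matrix determines $\lambda$, so the fibers again have dimension at most $c$. The image lies in $Z^C$ and has dimension at least $d^2+\nu+1$.
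\end{proof}

\begin{proof}[Proof of Theorem~\ref{introB}]
Every Jordan block of $A_3$ has size at most $\ell$, so $\ell\nu\geq d$. Propositions~\ref{minpoly} and~\ref{blocks} give
\[
\dim Z^C-d^2\geq\max\{2\ell,\nu+1\}\geq\sqrt{2\ell(\nu+1)}>\sqrt{2d}.
\]
The statement for $\Hilb_d(\AA^3)$ follows from Proposition~\ref{ADHM}.
\end{proof}

\end{document}
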